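\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hatf}{{\hat f}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cvar}{cvar}
\DeclareMathOperator{\vf}{vf}
\DeclareMathOperator{\crs}{cr}

\begin{document}

\title{Extending absolutely continuous functions in the plane:
sharp bounds and a smooth counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
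\maketitle

\begin{abstract}
We show that a function which is absolutely continuous in the Ashton--Doust sense on a compact plane set may have no absolutely continuous extension to a surrounding square, even if the set is a $C^\infty$ arc. Extensions do exist whenever the boundary of the set is covered by countably many convex curves. A real-valued function can then be extended with an arbitrarily small increase in norm, and this is best possible. Extensions also exist from closed Jordan domains with rectifiable boundary and from the graph of the Cantor function. As an application we disprove the conjecture that every $AC(\sigma)$ operator $T$ is an $AC(\sigma(T))$ operator.
\end{abstract}

\section{Introduction}

The continuous functional calculus of a normal operator sees only the values that a function takes on the spectrum. One would like the same to be true of the calculi which describe Banach space operators with conditionally convergent spectral expansions. For this purpose Ashton and Doust \cite{AD1} attached to each compact set $\sigma\subseteq\mC$ an algebra $AC(\sigma)$ of absolutely continuous functions, and in \cite{AD2} they studied the operators which have a calculus for such an algebra. They left open the conjecture that each of these $AC(\sigma)$ operators $T$ has an $AC(\sigma(T))$ calculus.

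Behind this conjecture lies a question about functions \cite[Section~3]{AD2}. If $\sigma_0\subseteq\sigma$ are compact, is every element of $AC(\sigma_0)$ the restriction of an element of $AC(\sigma)$? Subsets of the line were treated in \cite{AD1}, and the boundary of a square in \cite{AD2}. The strongest earlier result that we know of is the main theorem of Doust and Stoneham \cite{DS}. It gives extensions when $\sigma_0$ consists of finitely many polygonal regions with polygonal windows, together with a compact subset of finitely many differentiable convex curves which meet in a restricted way. The norm of the extension is bounded with a constant that depends on $\sigma_0$. Left open in \cite{DS} were the general question, the particular cases of a disk and of the graph of the Cantor function, and the existence of extensions with the same norm.

This paper settles each of these. The general question has a negative answer: in Theorem~\ref{arc} we construct an absolutely continuous function on the graph of a $C^\infty$ function which cannot be extended to a square. The same set yields a counterexample to the operator conjecture.

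In the positive direction, Theorem~\ref{main} applies to every compact set whose boundary is covered by countably many convex curves, with no conditions on their smoothness or on how they meet. This includes the sets of \cite{DS}, all compact convex sets and all countable compact sets. The bound does not depend on the set. For each $\varepsilon>0$ a real-valued $f$ has an extension with
\[ \norm{\hatf}_{BV(\sigma)}\le\norm{f}_{BV(\sigma_0)}+\varepsilon, \]
and one cannot take $\varepsilon=0$ even when $\sigma_0$ is a rectangle. For complex-valued functions the variation may grow by a factor $4/\pi$. Some factor greater than one is needed here, but we have not found the best one. With a larger constant the theorem also covers sets satisfying a density condition, such as closed Jordan domains with rectifiable boundary. The Cantor graph is dealt with in Theorem~\ref{cantor}.

The extensions in \cite{DS} are assembled piece by piece. Our starting point is instead that a function has bounded variation exactly when it is Lipschitz for a pseudometric defined by a finite measure on half-planes. Distances of this kind go back to Busemann \cite{Bu}, and linear programming duality between crossing numbers and weighted lines is familiar in computational geometry (see \cite{HP}). McShane's formula \cite{McS} then extends functions of bounded variation from any set. To retain absolute continuity one must compare the variation of a polynomial on $\sigma_0$ with its variation on small neighbourhoods of $\sigma_0$. This comparison, in Section~\ref{S:limits}, is the longest part of the proof.

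\section{Definitions and basic properties}

We identify $\mR^2$ with $\mC$, write $z\cdot w$ for the real inner product, $\mT$ for the unit circle and $B(z,r)$ for a disk, and put $\lambda(z)=z$. Lebesgue measure in one or two dimensions is written $|A|$. The sets $\sigma_0$ and $\sigma$ are always compact and nonempty, and a polynomial means a complex polynomial in two real variables.

Let $S=[z_0,\dots,z_n]$ be a list of points and let $\gamma_S$ parameterize the polygonal path through them. The \textbf{variation factor} $\vf(S)$ is the largest number of components of $\gamma_S^{-1}(\ell)$ as $\ell$ ranges over all lines. For a function $f$ on a nonempty set $A\subseteq\mR^2$, not necessarily compact, put
\[ \cvar(f,S)=\sum_{j=1}^n|f(z_j)-f(z_{j-1})|,\qquad
   \var(f,A)=\sup_S\frac{\cvar(f,S)}{\vf(S)}, \]
where $S$ runs over the lists in $A$. The space $BV(A)$ consists of the functions for which $\norm{f}_{BV(A)}=\norm{f}_\infty+\var(f,A)$ is finite, and $AC(\sigma)$ is the closure of the polynomials in $BV(\sigma)$. Restriction to a subset does not increase the norm, and so preserves absolute continuity. We shall use the following facts from \cite{AD1,DLS1,DLS2} without further comment.

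\begin{theorem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $BV(\sigma)$ is a Banach algebra which contains the polynomials.
\item Invertible affine maps of the plane induce isometric isomorphisms of the $BV$ spaces and of the $AC$ spaces.
\item Suppose that $\sigma\subseteq[a,b]\times\mR$ and $f(x,y)=v(x)$. Then $\var(f,\sigma)$ is at most the classical variation of $v$ on $[a,b]$. If $v$ is absolutely continuous then $f\in AC(\sigma)$.
\item A function which is $C^1$ near $\sigma$ belongs to $AC(\sigma)$.
\end{enumerate}
\end{theorem}

\section{Classes of sets}

By a \textbf{convex arc} we mean the graph, in some orthonormal coordinates, of a Lipschitz convex function on a compact interval. Line segments are convex arcs, and the boundary of any compact convex set is covered by finitely many convex arcs.

\begin{definition}
A set is \textbf{negligible} if its orthogonal projections onto some two nonparallel lines both have length zero. A set is \textbf{thin} if it is covered by countably many convex arcs and countably many negligible sets.
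\end{definition}

\begin{definition}
For $0<c\le1$, let $\cD_c$ be the class of nonempty compact sets $\sigma_0$ for which the lower density
\[ \Theta(z)=\liminf_{r\to0}\frac{|\sigma_0\cap B(z,r)|}{\pi r^2} \]
is at least $c$ at all points $z\in\sigma_0$ outside some thin set.
\end{definition}

Every compact set with thin boundary is in $\cD_1$. In particular $\cD_1$ contains
\begin{itemize}
\item all the sets in the main theorem of \cite{DS};
\item all compact convex sets, and their finite unions;
\item all compact sets whose boundary lies in countably many convex or real-analytic arcs;
\item all compact sets of length zero, and all products of two compact null subsets of $\mR$.
\end{itemize}
A rectifiable Jordan curve has a tangent, with the enclosed domain on one side, at all points outside a set of length zero. The closure of that domain is therefore in $\cD_{1/2}$.

\section{Measures on half-planes}

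Let $\cH$ be the family of convex subsets of the plane whose complements are also convex. Identifying $H$ with its characteristic function $\chi_H$ makes $\cH$ a closed, and hence compact, subset of $\{0,1\}^{\mR^2}$. Each $\chi_H$ is monotone along every line. Apart from $\emptyset$ and $\mR^2$, each $H\in\cH$ satisfies
\[ \{a_H<0\}\subseteq H\subseteq\{a_H\le0\},\qquad a_H(z)=z\cdot n_H-t_H, \]
where $n_H\in\mT$ and $t_H\in\mR$ depend continuously on $H$. The set $H\cap\partial H$ is empty, a ray, or the whole line $\partial H$.

A finite positive Radon measure $\mu$ on $\cH$ defines a pseudometric
\[ d_\mu(z,w)=\int_\cH|\chi_H(z)-\chi_H(w)|\,d\mu(H) \]
on the whole plane, which is additive along line segments. We say that $\mu$ \textbf{controls} $f$ on $A$ if $|f(z)-f(w)|\le d_\mu(z,w)$ for all $z,w\in A$.

The \textbf{crossing number} of a finite family of segments $[z_i,w_i]$ with weights $\alpha_i\ge0$ is
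\[ \max_{H\in\cH}\sum_i\alpha_i|\chi_H(z_i)-\chi_H(w_i)|. \]
Disjoint compact convex sets can be strictly separated, so this is also the greatest total weight of the segments met by a line which avoids all the endpoints. For a list $S$, let $\crs(S)$ be the crossing number of its successive segments, each with weight one. Then
\begin{equation}\label{cr-vf}
 \crs(S)\le\vf(S)\le\crs(S)+1.
\end{equation}
The first inequality follows from the preceding remark. For the second, suppose that $\gamma_S^{-1}(\ell)$ has $k$ components. Between them the path makes $k-1$ excursions from $\ell$, at least half of them into the same open half-plane $H$. Thus $\chi_H$ changes at least $k-1$ times along the path, and it changes at most once on each segment.

\begin{lemma}\label{weights}
Suppose that $f\in BV(A)$ and that a weighted family of segments with endpoints in $A$ has crossing number at most $M$. Then
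\[ \sum_i\alpha_i|f(z_i)-f(w_i)|\le M\var(f,A). \]
\end{lemma}

\begin{proof}
Let $S_N$ be a list which, for each $i$ in turn, moves to $z_i$ and then traverses $[z_i,w_i]$ back and forth, $\lfloor N\alpha_i\rfloor$ times in all. Then $\cvar(f,S_N)\ge N\sum_i\alpha_i|f(z_i)-f(w_i)|-O(1)$, while $\vf(S_N)\le NM+O(1)$ by \eqref{cr-vf}. Now let $N\to\infty$.
\end{proof}

\begin{theorem}\label{duality}
A function $f:A\to\mC$ lies in $BV(A)$ if and only if some measure controls it on $A$. In that case
\[ \var(f,A)=\min\{\mu(\cH):\mu\text{ controls $f$ on }A\}. \]
\end{theorem}

\begin{proof}
If $\mu$ controls $f$, then $f$ is bounded and $\cvar(f,S)\le\mu(\cH)\crs(S)$. Hence $\var(f,A)\le\mu(\cH)$.

Conversely, let $f\in BV(A)$ and let $A'\subseteq A$ be finite. There are only finitely many sets $H\cap A'$, so finding the least mass of a measure which controls $f$ on $A'$ is a feasible linear program. Its dual is to maximize $\sum\alpha_{zw}|f(z)-f(w)|$ over weights on the pairs from $A'$ with crossing number at most one. By Lemma~\ref{weights} the common value is at most $\var(f,A)$.

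The positive measures of mass at most $\var(f,A)$ which control $f$ on $A'$ therefore form a nonempty weak-$*$ compact set. As $A'$ varies these sets have the finite intersection property, and any measure in their intersection controls $f$ on $A$.
\end{proof}

\section{Extending functions of bounded variation}

From now on $\kappa$ denotes $1$ if the function being extended is real-valued, in which case the extension will be real-valued too, and $4/\pi$ otherwise. The number $4/\pi$ is the projection constant of the Euclidean plane, and its role in extending Lipschitz maps is well known \cite{R}.

\begin{theorem}\label{bv-ext}
Let $A$ be any nonempty subset of the plane. Every $f\in BV(A)$ has a Lebesgue measurable extension $F$ to $\mR^2$ with $\norm{F}_\infty=\norm{f}_\infty$ and $\var(F,\mR^2)\le\kappa\var(f,A)$.
\end{theorem}

\begin{proof}
Let $\mu$ control $f$ and have mass $\var(f,A)$. For $0\le\theta\le2\pi$ put
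\[ F_\theta(z)=\inf_{w\in A}\bigl(\operatorname{Re}(e^{-i\theta}f(w))+d_\mu(z,w)\bigr). \]
This extends $\operatorname{Re}(e^{-i\theta}f)$, is $1$-Lipschitz for $d_\mu$, and is continuous in $\theta$. If $f$ is real take $F=F_0$. Otherwise take $F=\frac1\pi\int_0^{2\pi}e^{i\theta}F_\theta\,d\theta$. This extends $f$, and if $\beta$ is an argument of $F(z)-F(w)$ then
\[ |F(z)-F(w)|\le\frac1\pi\int_0^{2\pi}|\cos(\theta-\beta)|\,d_\mu(z,w)\,d\theta=\frac4\pi\,d_\mu(z,w). \]
Compose $F$ with the nearest point map onto the closed disk of radius $\norm{f}_\infty$ about $0$. The result is still controlled by $\kappa\mu$, which gives the bounds. It is continuous at every $z$ with $\mu\{H:z\in\partial H\}=0$. By Fubini's theorem almost every $z$ has this property, so $F$ is measurable.
\end{proof}

Let $\sigma_0^\delta$ be the closed $\delta$-neighbourhood of $\sigma_0$. The \textbf{outer variation} of a polynomial $p$ on $\sigma_0$ is
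\[ \var^+(p,\sigma_0)=\lim_{\delta\downarrow0}\var(p,\sigma_0^\delta). \]

\begin{lemma}\label{reduction}
Suppose that $\sigma_0\subseteq\sigma$, that $C\ge1$, and that
\begin{equation}\label{outer}
 \var^+(p,\sigma_0)\le C\var(p,\sigma_0)\quad\text{for all polynomials }p.
\end{equation}
Then for every $\varepsilon>0$, each $f\in AC(\sigma_0)$ has an extension $\hatf\in AC(\sigma)$ with
\[ \norm{\hatf}_\infty\le\norm{f}_\infty+\varepsilon,\qquad
   \var(\hatf,\sigma)\le\kappa C\var(f,\sigma_0)+\varepsilon. \]
If $f$ is the restriction of a polynomial $p$, then (with $\kappa=1$ when $p$ is real, and $\kappa=4/\pi$ otherwise) one may arrange that $\hatf=p$ near $\sigma_0$.
\end{lemma}

\begin{proof}
Consider first a polynomial $p$. For small $\delta$, Theorem~\ref{bv-ext} extends $p|\sigma_0^\delta$ to a function $F$ on the plane which satisfies the two bounds with $\varepsilon/2$ in place of $\varepsilon$. Let $\omega_\eta$ be a smooth probability density supported in $B(0,\eta)$, where $\eta<\delta$. Variation factors are translation invariant, so convolution with $\omega_\eta$ increases neither $\var(F,\mR^2)$ nor $\norm{F}_\infty$. The smooth function
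\[ F*\omega_\eta+(p-p*\omega_\eta) \]
equals $p$ near $\sigma_0$. The term in parentheses is a polynomial of bounded degree whose coefficients tend to zero with $\eta$. Its $BV(\sigma)$ norm is thus eventually less than $\varepsilon/2$.

A general $f$ can be written as a sum $\sum_{k\ge0}p_k$ of polynomials, real if $f$ is real, with $\sum_{k\ge1}\norm{p_k}_{BV(\sigma_0)}<\varepsilon'$. Extend each $p_k$ as above with error $2^{-k}\varepsilon'$. The series of extensions converges in $AC(\sigma)$, and its sum has the required properties if $\varepsilon'$ is small enough.
\end{proof}

\section{Limits of lists}\label{S:limits}

Our aim now is to prove \eqref{outer} for sets in $\cD_c$. The segments of lists in $\sigma_0^\delta$ converge, as $\delta\to0$, either to chords of $\sigma_0$ or to tangent vectors. We record both by means of difference quotients, in the manner of the de Leeuw representation of Lipschitz spaces. For $g\in C^1(\mR^2)$ define a continuous function on $\mR^2\times\mT\times[0,\infty)$ by
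\[ Dg(z,u,t)=\frac{|g(z+tu)-g(z)|}{t}\quad(t>0),\qquad Dg(z,u,0)=|\partial_ug(z)|. \]
Let $Y(\sigma_0)$ be the compact set of triples with $z\in\sigma_0$ and $z+tu\in\sigma_0$.

\begin{definition}
A finite positive Borel measure $m$ on $Y(\sigma_0)$ is \textbf{admissible} if $\int Dg\,dm\le\var(g,\mR^2)$ for all $g\in C^1(\mR^2)$. Its \textbf{tangential part} $V$ is its restriction to $\{t=0\}$, regarded as a measure on $\sigma_0\times\mT$.
\end{definition}

\begin{lemma}\label{limit}
For each polynomial $p$ there is an admissible measure $m$ on $Y(\sigma_0)$ with $\int Dp\,dm=\var^+(p,\sigma_0)$.
\end{lemma}

\begin{proof}
Choose lists $S_k$ in $\sigma_0^{1/k}$ with $\cvar(p,S_k)/\vf(S_k)\to\var^+(p,\sigma_0)$. For each nondegenerate segment $[z,z+tu]$ of $S_k$, place a mass $t/\vf(S_k)$ at $(z,u,t)$. The resulting measure $m_k$ satisfies $\int Dg\,dm_k=\cvar(g,S_k)/\vf(S_k)$. Taking $g=\lambda$ bounds its total mass by $\var(\lambda,\sigma_0^1)$. Any weak-$*$ limit of a subsequence has the stated properties.
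\end{proof}

Let $V$ be the tangential part of an admissible measure, and let $n\in\mT$. If $v$ is a primitive of a nonnegative continuous function of compact support, then $g(z)=v(z\cdot n)$ has variation at most $\int v'$. Testing against these functions gives
\begin{equation}\label{proj}
 \int_{\{z\cdot n\in A\}}|u\cdot n|\,dV(z,u)\le|A|\qquad\text{for all Borel }A\subseteq\mR.
\end{equation}
No unit vector is orthogonal to two nonparallel directions, so it follows that $V$ has no mass over a negligible set.

The next lemma will allow us to smooth the half-planes whose boundaries pass through a given point in more than one way.

\begin{lemma}\label{pencil}
Let $V$ be as above, let $z_0\in\mR^2$, and let $\tau$ be a finite positive measure on $\mT$. Then for $V$-almost every $(z,u)$ the limit
\[ \lim_{\eta\to0}\int_\mT\frac1\eta\,\psi\Bigl(\frac{(z-z_0)\cdot n}{\eta}\Bigr)|u\cdot n|\,d\tau(n) \]
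exists, is finite, and is the same for all continuous, compactly supported probability densities $\psi$ on $\mR$.
\end{lemma}

\begin{proof}
We may assume that $z_0=0$ and, as a point is negligible, that $z\ne0$. If $u$ is parallel to $z$, the integrand is $|s|\psi(s)/|z|$ with $s=z\cdot n/\eta$. The limit is then zero by dominated convergence.

In general put $n_z=iz/|z|$. The integrand is $O(1/\eta)$ and is supported on arcs of length $O(\eta)$ about $\pm n_z$. Let $\tau'$ be the density of the absolutely continuous part of $\tau$ with respect to arc length. If $\pm n_z$ are both Lebesgue points of the measure $\tau$, the limit is therefore
\begin{equation}\label{pencil-limit}
 \bigl(\tau'(n_z)+\tau'(-n_z)\bigr)\frac{|u\cdot n_z|}{|z|}.
\end{equation}
This excludes only a null set of directions $n_z$. It remains to see that the pairs with $n_z$ in a given null set and $u\cdot n_z\ne0$ form a $V$-null set. Apply \eqref{pencil-limit} to a measure with a continuous density $h\ge0$. By \eqref{proj} and Fatou's lemma,
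\[ \int h(n_z)\frac{|u\cdot n_z|}{|z|}\,dV\le\int_\mT h. \]
So the image of $|u\cdot n_z|\,|z|^{-1}dV$ under $(z,u)\mapsto n_z$ is dominated by arc length, as required.
\end{proof}

\begin{theorem}\label{key}
Let $m$ be an admissible measure on $Y(\sigma_0)$ with tangential part $V$, and let $0<c\le1$. Suppose that there is a thin set $N$ such that $V$-almost every $(z,u)$ has $z\in N$ or $\Theta(z)\ge c$. Then for every polynomial $p$,
\[ c\int Dp\,dm\le\var(p,\sigma_0). \]
\end{theorem}

\begin{proof}
Negligible sets carry no mass, so we may assume that $N$ is a union of convex arcs $\Gamma_1,\Gamma_2,\dots$. By Theorem~\ref{duality} there is a measure $\mu$ of mass $\var(p,\sigma_0)$ which controls $p$ on $\sigma_0$. By minimality it has no mass at $\emptyset$ or $\mR^2$, and we discard these two sets.

\medskip\noindent\emph{Step 1: smoothing the half-planes.}
Let $\ell_1,\ell_2,\dots$ be the countably many lines $\ell$ which contain a nondegenerate segment of some $\Gamma_k$ or satisfy $\mu\{H:\partial H=\ell\}>0$. Put $\cL_i=\{H:\partial H=\ell_i\}$ and $\cL=\bigcup_i\cL_i$. The sets $\{H\notin\cL:z\in\partial H\}$ for distinct points $z$ have null intersections. Hence they have positive measure for only countably many points $z_1,z_2,\dots$. Let $\cP_i$ consist of those $H\notin\cL$ for which $i$ is the least index with $z_i\in\partial H$, and let $\cR$ consist of all the remaining $H$.

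Moving mass from $H$ to its complement does not alter $d_\mu$. We may thus assume that almost every $H\in\cP_i$ contains $z_i$, and that $H\cap\partial H$ is closed and nonempty whenever $\mu(\{H\})>0$.

If $H\in\cL$ and $H\cap\partial H$ is a ray, let $b_H$ be the affine function with unit gradient parallel to $\partial H$ for which the closure of this ray is $\partial H\cap\{b_H\le0\}$. For other $H\in\cL$ let $b_H=0$. Let
\[ \Phi(s)=\frac2\pi\int_s^\infty\sqrt{\max(1-r^2,0)}\,dr. \]
This is a nonincreasing $C^1$ function, equal to $1$ for $s\le-1$ and to $0$ for $s\ge1$, with $|\Phi'|\le1$. For $\eta>0$ define
\[ g_{H,\eta}=\begin{cases}
  \Phi(\eta^{-1}a_H), & H\in\cR,\\
  \Phi(\eta^{-1}a_H-1), & H\in\bigcup_i\cP_i,\\
  \Phi(\eta^{-2}a_H+\eta^{-1}b_H-1), & H\in\cL.
 \end{cases} \]
The coefficients of $a_H$ and $b_H$ are Borel functions of $H$. For each fixed $z$,
\begin{equation}\label{pointwise}
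 \lim_{\eta\to0}g_{H,\eta}(z)=\chi_H(z)\quad\text{for $\mu$-almost every }H.
\end{equation}
Indeed, this can fail only if $z\in\partial H$. Such $H$ form a null subset of $\cR$, and also of $\cP_i$ unless $z=z_i$, in which case both sides equal $1$. In $\cL_i$ it can fail only if $H\cap\partial H$ is empty or is an open ray with endpoint $z$. There are finitely many such $H$, and none of them is an atom of $\mu$.

Each $g_{H,\eta}$ has variation at most one on the plane. Thus the function $G_\eta=\int Dg_{H,\eta}\,d\mu(H)$ satisfies
\[ \int G_\eta\,dm\le\mu(\cH)=\var(p,\sigma_0). \]
Up to an $m$-null set, $Y(\sigma_0)$ is the disjoint union of the set $\{t>0\}$, the set $\{t=0,\ \Theta(z)\ge c\}$, and sets $\{t=0,\ z\in E_k\}$ with $E_k\subseteq\sigma_0\cap\Gamma_k$ Borel. By Fatou's lemma for sums, it is enough to prove that each of these sets $W$ satisfies
\begin{equation}\label{goal}
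 \liminf_{\eta\to0}\int_WG_\eta\,dm\ge c\int_WDp\,dm.
\end{equation}

\medskip\noindent\emph{Step 2: chords.}
If $t>0$ then \eqref{pointwise} gives
\[ G_\eta(z,u,t)\to d_\mu(z,z+tu)/t\ge Dp(z,u,t), \]
and \eqref{goal} follows from Fatou's lemma.

\medskip\noindent\emph{Step 3: points of positive density.}
For a Borel set $\mathcal A\subseteq\cH$ put
\[ Q_\eta^{\mathcal A}(z,u)=\int_{\mathcal A}\frac1\eta\,\bigl|\Phi'(a_H(z)/\eta)\bigr|\,|u\cdot n_H|\,d\mu(H). \]
By \eqref{proj}, $\int Q^{\mathcal A}_\eta\,dV\le\mu(\mathcal A)$. Now $\Phi(a_H(z)/\eta)$ is the mean of $\chi_H$ over $B(z,\eta)$, and $\chi_H(w+tu)-\chi_H(w)$ does not change sign as $w$ varies. Hence
\begin{align*}
 \int\Bigl|\Phi\Bigl(\frac{a_H(z+tu)}\eta\Bigr)&-\Phi\Bigl(\frac{a_H(z)}\eta\Bigr)\Bigr|\,d\mu(H)
   =\frac1{\pi\eta^2}\int_{B(z,\eta)}d_\mu(w,w+tu)\,dw\\
  &\ge\frac1{\pi\eta^2}\int_{B(z,\eta)}|p(w+tu)-p(w)|\,\chi_{\sigma_0}(w)\chi_{\sigma_0}(w+tu)\,dw.
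\end{align*}
(To apply Fubini's theorem, replace $H$ by $\{a_H<0\}$. For almost every $w$ this does not change $d_\mu(w,w+tu)$.) Divide by $t$ and let $t\to0$. Continuity of translation in $L^1$ gives
\[ Q_\eta^\cH(z,u)\ge\frac1{\pi\eta^2}\int_{\sigma_0\cap B(z,\eta)}|\partial_up|. \]
So $\liminf_\eta Q_\eta^\cH\ge c\,Dp$ on $W=\{t=0,\ \Theta(z)\ge c\}$.

We next compare $Q_\eta^\cH$ with $G_\eta$. The contributions of $\cR$ to the two are equal. By Lemma~\ref{pencil}, the difference between the contributions of $\cP_i$ tends to zero $V$-almost everywhere. Finally $Q_\eta^{\cL_i}(z,u)\to0$ unless $z\in\ell_i$ and $u$ is not parallel to $\ell_i$, and such pairs form a $V$-null set by \eqref{proj}. Writing $\mathcal A_j=\bigcup_{i>j}(\cL_i\cup\cP_i)$, we conclude that for each $j$,
\[ \liminf_{\eta\to0}\bigl(G_\eta+Q_\eta^{\mathcal A_j}\bigr)\ge c\,Dp\quad\text{almost everywhere on }W. \]
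Fatou's lemma now gives \eqref{goal} with an error of at most $\mu(\mathcal A_j)$, and this tends to zero as $j\to\infty$.

\medskip\noindent\emph{Step 4: convex arcs.}
Let $W=\{t=0,\ z\in E_k\}$ and let $\gamma:[0,L]\to\Gamma_k$ be a parameterization by arc length. Applying \eqref{proj} in two orthogonal directions shows that $V(\gamma(I)\times\mT)\le2|I|$ for each interval $I$. So the restriction of $V$ to $E_k\times\mT$ disintegrates as $\int V_s\,ds$, where $V_s$ is a measure on the directions at $\gamma(s)$. By \eqref{proj} again,
\[ \int_I\int_\mT|u\cdot n|\,dV_s(u)\,ds\le\int_I|\gamma'(s)\cdot n|\,ds. \]
For almost every $s$ we therefore have $\int|u\cdot n|\,dV_s\le|\gamma'(s)\cdot n|$, first for a countable dense set of $n$ and then for all $n$. Taking $n$ perpendicular and then parallel to $\gamma'(s)$ shows that $V_s$ is carried by $\pm\gamma'(s)$ and has mass $\theta(s)\le1$. Thus
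\begin{equation}\label{on-arc}
 \int_WDg\,dm=\int_0^L\theta\,|(g\circ\gamma)'|\,ds\qquad(g\in C^1(\mR^2)).
\end{equation}
Changing $\theta$ on a null set, we may suppose that it is Borel, and that whenever $\theta(s)>0$:
\begin{itemize}
\item $s$ is a Lebesgue point of $\theta$;
\item $\gamma(s)$ lies in $\sigma_0$ and is not a corner of $\Gamma_k$;
\item $s$ is not a boundary point of any of the sets $\gamma^{-1}(\ell_i)$.
\end{itemize}
The last condition excludes only countably many $s$, because a line meets a convex arc in a segment or in at most two points.

For the same reason, $\chi_H\circ\gamma$ has at most three discontinuities. Consequently, for all $s$ outside some countable set $Z_0$, it is continuous at $s$ for almost every $H$. Let $Z(H)$ be the set of $s\in(0,L)$ at which its two one-sided limits differ. This set depends only on $a_H$ and, when $H\in\cL$, on $b_H$. Define a finite Borel measure by $\nu(A)=\int\#(Z(H)\cap A)\,d\mu(H)$. If $s<s'$ lie in $\gamma^{-1}(\sigma_0)\setminus Z_0$, then
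\[ |p(\gamma(s'))-p(\gamma(s))|\le d_\mu(\gamma(s),\gamma(s'))\le\nu([s,s']). \]
It follows that $|(p\circ\gamma)'|\le d\nu/ds$ almost everywhere on $\gamma^{-1}(\sigma_0)$, and so
\[ \int_WDp\,dm\le\int\theta\,d\nu=\int\sum_{s\in Z(H)}\theta(s)\,d\mu(H). \]
By \eqref{on-arc} and Fatou's lemma, \eqref{goal} will follow if for each $H$
\begin{equation}\label{jumps}
 \liminf_{\eta\to0}\int_0^L\theta\,|(g_{H,\eta}\circ\gamma)'|\,ds\ge\sum_{s\in Z(H)}\theta(s).
\end{equation}

Fix $s\in Z(H)$ with $\theta(s)>0$. If $H\notin\cL$ then $\partial H$ contains no segment of $\Gamma_k$, so the arc passes from one side of $\partial H$ to the other at $\gamma(s)$. A convex arc does not cross its tangent, and hence $(a_H\circ\gamma)'(s)\ne0$. If $H\in\cL$ then $s$ is interior to $\gamma^{-1}(\partial H)$, so for $r$ near $s$ we have $a_H(\gamma(r))=0$ and $b_H(\gamma(r))=\pm(r-s)$.

In either case there is an $M$ such that, for small $\eta$, the function $g_{H,\eta}\circ\gamma$ takes both the values $0$ and $1$ on $I_\eta=[s-M\eta,s+M\eta]$, and its derivative is bounded there by $1/\eta$. Therefore
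\[ \int_{I_\eta}\theta\,|(g_{H,\eta}\circ\gamma)'|\ge\theta(s)-\frac1\eta\int_{I_\eta}|\theta(r)-\theta(s)|\,dr\longrightarrow\theta(s). \]
The intervals belonging to different points of $Z(H)$ are eventually disjoint. This proves \eqref{jumps}, and with it the theorem.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Suppose that $\sigma_0\in\cD_c$ and that $\sigma\supseteq\sigma_0$ is compact. For every $f\in AC(\sigma_0)$ and $\varepsilon>0$ there is an extension $\hatf\in AC(\sigma)$ with
\[ \norm{\hatf}_\infty\le\norm{f}_\infty+\varepsilon,\qquad
   \var(\hatf,\sigma)\le\frac\kappa c\var(f,\sigma_0)+\varepsilon. \]
Here $\kappa=1$ if $f$ is real-valued and $\kappa=4/\pi$ in general. If $\partial\sigma_0$ is thin then one may take $c=1$.
\end{theorem}

\begin{proof}
Lemma~\ref{limit} and Theorem~\ref{key} give \eqref{outer} with $C=1/c$. Now apply Lemma~\ref{reduction}.
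\end{proof}

The Cantor graph needs one further estimate.

\begin{theorem}\label{cantor}
Let $\sigma_0$ be the graph of the Cantor function. Then \eqref{outer} holds with $C=7$, and so every $f\in AC(\sigma_0)$ has an absolutely continuous extension to every compact superset.
\end{theorem}

\begin{proof}
Take $m$ from Lemma~\ref{limit}, and let $V_0$ be the portion of its tangential part for which the first coordinate of $z$ lies in the Cantor set. The rest of the graph consists of countably many segments. Theorem~\ref{key}, applied to the admissible measure $m-V_0$, therefore gives $\int Dp\,d(m-V_0)\le\var(p,\sigma_0)$. By \eqref{proj} with $n=(1,0)$, the direction $u$ is vertical $V_0$-almost everywhere. We regard $V_0$ as a measure on the plane.

For each $k$, $V_0$ is carried by $2^k$ disjoint boxes $Q$ of width $3^{-k}$ and height $2^{-k}$, whose rising diagonals $[z_Q,w_Q]$ have endpoints in $\sigma_0$. Give these diagonals the weights $\alpha_Q=2^kV_0(Q)$. Then $\alpha_Q\le1$ by \eqref{proj}, and
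\[ \sum_Q\alpha_Q|p(w_Q)-p(z_Q)|\longrightarrow\int|\partial_yp|\,dV_0\qquad(k\to\infty). \]
By Lemma~\ref{weights} it suffices to show that the crossing number is at most $6$.

A line which meets only one box meets weight at most one. Points of two boxes which are first separated at stage $j\le k$ differ by at least $3^{-j}$ horizontally and by at most $2^{1-j}$ vertically. So the unit normal $n=(n_1,n_2)$ to a line meeting two boxes satisfies $|n_1|\le2(3/2)^k|n_2|$. All the boxes met by such a line lie in a strip about it of width $6|n_2|2^{-k}$. By \eqref{proj} their total weight is at most $6$.
\end{proof}

Since restriction does not increase norms, the real case of Theorem~\ref{main} with $c=1$ could only be improved by removing $\varepsilon$. This is impossible, even for the sets considered in \cite{DS}.

Here and in the next section, $E\subseteq[0,1]$ is the Cantor set obtained by deleting, at stage $k\ge1$, a central open interval of length $4^{-k}$ from each of the $2^{k-1}$ intervals that remain. Thus $|E|=1/2$. Put $e(t)=2|E\cap(-\infty,t]|$.

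\begin{example}
Let $\sigma_0=[1,2]\times[-1,2]$, $\sigma=[0,2]\times[-1,2]$ and $f(x,y)=e(y/x)$. For any absolutely continuous $v$ on $[-1,2]$, the function $v(y/x)$ is controlled on $\sigma_0$ by the measure $|v'(t)|\,dt$ on the half-planes $\{y>tx\}$. Approximating $e$ by polynomials shows that $f\in AC(\sigma_0)$, and $\var(f,\sigma_0)=1$. We claim that no extension $F$ to $\sigma$ with the same norm is even continuous.

Such an $F$ is controlled by a measure $\mu$ of mass one. For $1\le x\le2$, $f$ rises from $0$ to $1$ on the segment from $(x,0)$ to $(x,x)$. Additivity of $d_\mu$ then forces $d_\mu(z,w)=|f(z)-f(w)|$ on this segment. So almost every $H$ has the following property: for each rational $x\in[1,2]$ it separates the ends of the segment, but separates no two rational points of the segment at which $f$ takes the same value.

The boundary of such an $H$ is a line $y=\alpha+\beta x$ on which $0\le y/x\le1$ for $1\le x\le2$. If $\alpha\ne0$, then $\beta+\alpha/x$ lies in a gap of $E$ for some rational $x\in[1,2]$, which contradicts the property. Hence $\alpha=0$ and $0\le\beta\le1$. It follows that $F(x,-x)=f(1,-1)=0$ and $F(x,2x)=f(1,2)=1$ for $0<x\le1$, so $F$ is discontinuous at the origin.
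\end{example}

\begin{example}
One cannot take $\kappa=1$ for complex-valued functions. Let $\sigma_0$ consist of the six points $v_k=\exp(k\pi i/3)$, and put $f(v_{2j})=f(v_{2j+1})=v_{2j}$. Three half-planes of mass $\sqrt3/2$, each cutting off one of these pairs, control $f$. Thus $\var(f,\sigma_0)\le3\sqrt3/2$.

Consider the six segments $[0,v_k]$ and the three segments $[v_{2j+1},v_{2j+2}]$. A line avoiding their endpoints separates $r\le3$ consecutive vertices from $0$. It meets $r$ segments of the first kind and at most two of the second, and only one of the second if $r=3$. So the crossing number is at most $4$. Since $\sum_{j=0}^2|z-v_{2j}|\ge3$ for all $z$, Lemma~\ref{weights} shows that any extension to $\sigma_0\cup\{0\}$ has variation at least $(6+3\sqrt3)/4$. The best complex value of $\kappa$ therefore lies between $\frac12+\frac1{\sqrt3}>1.07$ and $\frac4\pi<1.28$.
\end{example}

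Doust and Stoneham also asked \cite[Section~7]{DS} whether a function of bounded variation on $\sigma_1\cup\sigma_2$ which is absolutely continuous on each of the two compact sets must be absolutely continuous on their union. This fails already for countable sets, although these are covered by Theorem~\ref{main}.

\begin{example}
Consider the points $(2^{-n},k4^{-n})$ with $n\ge1$ and $0\le k\le2^n$. Let $\sigma_1$ consist of the origin and the points with $k$ even, and $\sigma_2$ of the origin and the points with $k$ odd. Put $f=0$ on $\sigma_1$ and $f=x$ on $\sigma_2$. The difference of the values of $f$ at distinct points $(x,y)$ and $(x',y')$ is at most $|y/x-y'/x'|$ if $x=x'$, and at most $2|x-x'|$ otherwise. So $f$ has bounded variation by Theorem~\ref{duality}. Along the $n$th column, however, $f$ has variation $1$, while the variation of a fixed polynomial tends to zero. Thus $f\notin AC(\sigma_1\cup\sigma_2)$.
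\end{example}

\section{A smooth arc without extensions}

It was observed in \cite[Example~1.1]{DS} that a function on a graph can be absolutely continuous in one coordinate and singular in the other. We exploit this on a curve with many identical waves. A singular measure on horizontal lines will control the function on all the waves at once, whereas the variation of an absolutely continuous extension must grow with their number.

Fix a positive integer $J$. Let $h_1=1$ and $h_{k+1}=4^{-k-3}h_k/J$. Choose $\zeta\in C^\infty(\mR)$ which is $0$ on $(-\infty,0]$, strictly increasing on $[0,1]$, and $1$ on $[1,\infty)$. Put
\[ \phi(x)=\sum_{k\ge1}h_k\sum_a\zeta\bigl(4^k(x-a)\bigr), \]
where $a$ runs over the left endpoints of the gaps of $E$ deleted at stage $k$. Since $h_k$ decays faster than any geometric sequence, $\phi$ is $C^\infty$. It is strictly increasing on $[0,1]$ and all its derivatives vanish at $0$ and $1$. Across an interval which remains after stage $k-1$ it increases by $\sum_{i\ge k}2^{i-k}h_i\le2h_k$.

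Let $\rho(x)=\operatorname{dist}(x,2\mathbb Z)$ for $0\le x\le2J$, and $\rho(x)=0$ otherwise. Define
\[ \psi_J=\phi\circ\rho,\qquad f_J(x,y)=e(\rho(x)),\qquad R_J=[0,2J]\times[0,\phi(1)]. \]
Then $\psi_J\in C^\infty(\mR)$, and $f_J$ is a Lipschitz function of $x$ alone. On the graph of $\psi_J$ we also have $f_J(x,y)=e(\phi^{-1}(y))$, a monotone function of $y$ with values in $[0,1]$.

\begin{lemma}\label{waves}
If $F\in AC(R_J)$ agrees with $f_J$ on the graph of $\psi_J$ over $[0,2J]$, then $\var(F,R_J)\ge J$.
\end{lemma}

\begin{proof}
Fix $n$. Each of the $2^n$ intervals $I$ remaining after stage $n$ determines a \emph{row} of $2J$ boxes
\[ \{x\in[j,j+1]:\rho(x)\in I\}\times\phi(I),\qquad 0\le j<2J. \]

We claim that no line meets three rows. Take points $(x,y)$ and $(x',y')$ in two rows whose intervals are first separated at stage $k$. Then $h_k\le|y-y'|\le2h_k$ and $4^{-k}\le|x-x'|\le2J$. The absolute value of the slope of the line through them therefore lies in
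\[ \bigl[\,h_k/(2J),\ 2\cdot4^kh_k\,\bigr]. \]
These ranges are disjoint for different $k$, since $2\cdot4^{k+1}h_{k+1}=h_k/(8J)$. If a line met three rows, all three pairs of intervals would thus be first separated at the same stage. This is impossible, because each stage splits an interval into only two parts.

In each box, the graph joins a lower corner $P$ to the opposite upper corner $Q$. Let $P'$ be the other lower corner. All the sums below are over the $2^n\cdot2J$ boxes. By the definition of $f_J$,
\begin{equation}\label{diagonals}
 \sum|F(Q)-F(P)|=2J.
\end{equation}
The horizontal sides $[P,P']$ in one row are collinear and do not overlap. By the claim, the family of all these sides has crossing number at most $2$, so Lemma~\ref{weights} gives
\begin{equation}\label{horizontals}
 \sum|F(P')-F(P)|\le2\var(F,R_J).
\end{equation}
The claim also shows that the vertical sides $[P',Q]$ have crossing number at most $4J$. Their total length is at most $2^{n+2}Jh_{n+1}$. Hence for any polynomial $p$,
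\[ \sum|F(Q)-F(P')|\le4J\var(F-p,R_J)+2^{n+2}Jh_{n+1}\sup_{R_J}|\partial_yp|. \]
As $F\in AC(R_J)$, the left-hand side tends to zero as $n\to\infty$. Together with \eqref{diagonals} and \eqref{horizontals}, this gives $2J\le2\var(F,R_J)$.
\end{proof}

\begin{theorem}\label{arc}
There is a $C^\infty$ function $\psi:[0,1]\to[0,1]$, with graph $\Gamma$, and a real-valued $f\in AC(\Gamma)$ which has no extension in $AC([0,1]^2)$.
\end{theorem}

\begin{proof}
For $k\ge1$ let $J_k=4^k$, $I_k=[2^{-k},2^{1-k}]$ and
\[ A_k(x,y)=\Bigl(2^{-k}\Bigl(1+\frac{x}{2J_k}\Bigr),\ \delta_ky\Bigr). \]
This affine map carries the graph of $\psi_{J_k}$ to the graph of a smooth function supported in $I_k$. Choose $\delta_k>0$ so that this function has $C^k$ norm at most $2^{-k}$, and let $\psi$ be the sum of these functions. Then $\psi$ is $C^\infty$, and $A_k(R_{J_k})\subseteq[0,1]^2$.

The function $g_k=f_{J_k}\circ A_k^{-1}$ is a Lipschitz function of $x$ alone, so it lies in $AC(\Gamma)$. On $\Gamma$ it is also the product of $\chi_{I_k}(x)$ and a monotone function of $y$ with values in $[0,1]$. Thus $\norm{g_k}_{BV(\Gamma)}\le3\cdot2$, and
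\[ f=\sum_{k\ge1}2^{-k}g_k\in AC(\Gamma). \]
Over $I_k$ we have $f=2^{-k}g_k$. If $F\in AC([0,1]^2)$ extended $f$, then Lemma~\ref{waves} would apply to $2^kF\circ A_k$. It would give $\var(F,[0,1]^2)\ge2^{-k}J_k=2^k$ for every $k$, which is absurd.
\end{proof}

In particular, the convex arcs in the definition of a thin set cannot be replaced by $C^\infty$ arcs, although real-analytic arcs are allowed.

\section{An application to operator theory}

An operator $T$ on a Banach space $X$ is an \textbf{$AC(\sigma)$ operator} if there is a bounded unital homomorphism $\Psi:AC(\sigma)\to B(X)$ with $\Psi(\lambda)=T$. In that case $\sigma(T)\subseteq\sigma$, and $\Psi(F)=0$ whenever $F$ vanishes on a neighbourhood of $\sigma(T)$. The latter fact is \cite[Theorem~3.1.6]{CF}, which applies because $AC(\sigma)$ is an admissible algebra in the sense of that book \cite[Section~2]{AD2}.

\begin{theorem}
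Suppose that $T$ has an $AC(\sigma)$ functional calculus $\Psi$ and that $\sigma(T)\in\cD_c$. Then $T$ has an $AC(\sigma(T))$ functional calculus of norm at most $\frac4{\pi c}\norm{\Psi}$. The same holds, with $7$ in place of $1/c$, if $\sigma(T)$ is the graph of the Cantor function.
\end{theorem}

\begin{proof}
We have seen that \eqref{outer} holds for $\sigma_0=\sigma(T)$, with $C=1/c$ or $C=7$. Let $p$ be a polynomial, and use Lemma~\ref{reduction} to choose an extension $\hatf$ of $p|\sigma(T)$ which equals $p$ near $\sigma(T)$. Then $\Psi(p)=\Psi(\hatf)$. Letting $\varepsilon\to0$ gives
\[ \norm{\Psi(p)}\le\frac{4C}{\pi}\,\norm{\Psi}\,\norm{p}_{BV(\sigma(T))}. \]
The homomorphism $p|\sigma(T)\mapsto\Psi(p)$ is thus well defined, and it extends by continuity to $AC(\sigma(T))$.
\end{proof}

Without a hypothesis on the spectrum the conclusion is false.

\begin{theorem}
Let $\sigma=[0,1]^2$ and let $\Gamma$ be the arc in Theorem~\ref{arc}. There is an $AC(\sigma)$ operator $T$ on a separable Banach space, with $\sigma(T)=\Gamma$, which is not an $AC(\sigma(T))$ operator.
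\end{theorem}

\begin{proof}
Let $X=\{F|\Gamma:F\in AC(\sigma)\}$ with the quotient norm, and let $T$ be multiplication by $\lambda$. Multiplication by elements of $AC(\sigma)$ is a functional calculus for $T$. If $w\notin\Gamma$ then $1/(\lambda-w)$ agrees on $\Gamma$ with a smooth function on the plane, and if $w\in\Gamma$ then $T-w$ is not onto. So $\sigma(T)=\Gamma$.

Suppose that $\Psi_0$ is any $AC(\Gamma)$ functional calculus for $T$, and fix $w=(w_1,w_2)\in\Gamma$. The bounded functional $\Lambda(g)=(\Psi_0(g)1)(w)$ on $AC(\Gamma)$ has $\Lambda(1)=1$. It vanishes on $(\lambda-w)AC(\Gamma)$, since functions in the range of $T-w$ vanish at $w$. Let $\beta\in C_c^\infty(\mR)$ equal $1$ near $0$, and put
\[ \beta_r(x,y)=\beta\Bigl(\frac{x-w_1}{r}\Bigr)\beta\Bigl(\frac{y-w_2}{r}\Bigr). \]
Each of $(x-w_1)\beta_r$ and $(y-w_2)\beta_r$ is a product of two functions of one variable, one with norm $O(r)$ and the other with norm $O(1)$. Hence for any polynomial $p$, $(p-p(w))\beta_r\to0$ in $BV(\Gamma)$ as $r\to0$. On the other hand, $(p-p(w))(1-\beta_r)$ is the product of $\lambda-w$ and a smooth function. It follows that $\Lambda(p)=p(w)$, and so $\Lambda(g)=g(w)$ for all $g\in AC(\Gamma)$.

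As $w$ was arbitrary, every $g\in AC(\Gamma)$ equals $\Psi_0(g)1$ and so belongs to $X$. This contradicts Theorem~\ref{arc}.
\end{proof}

We do not know whether such an operator can act on a reflexive space. Nor do we have a geometric condition on $\sigma_0$ which is both necessary and sufficient for extensions to exist.

\end{document}
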